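\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\tg}{\tilde{\mathfrak{g}}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
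\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The derived Chern-Weil-Lecomte map and its image]{The derived Chern-Weil-Lecomte map for $L_{\infty}$-algebras and its image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An extension of $L_\infty$-algebras has characteristic classes, obtained by evaluating strictly invariant polynomials on the curvature of a section. We extend this Chern-Weil-Lecomte map to polynomials that are invariant only up to coherent homotopy, prove that the new domain is the derived functor of the old one, and determine the image and the kernel. A class comes from a polynomial of degree $k$ if and only if it satisfies Bott vanishing in codimension less than $k$, and if and only if it comes from a strictly invariant polynomial of degree $k$ on a quasi-isomorphic extension. No finiteness assumption is needed. For Lie algebras, this identifies the image of Lecomte's original map and places that map in an exact sequence which generalizes the Hochschild-Serre five-term sequence.
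\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The real characteristic classes of a principal bundle can be computed by inserting the curvature of a connection into an invariant polynomial. Lecomte \cite{Lecomte} observed that the same recipe applies to any extension of Lie algebras
\begin{equation}\label{eq:ext}
0\longrightarrow \fn\longrightarrow \hg\stackrel{\pi}{\longrightarrow}\fg\longrightarrow 0.
\end{equation}
A linear section $h$ of $\pi$ has a curvature $K_h$. For every $\fg$-module $V$ one obtains a map
$$\Sym^k(\fn,V)^{\hg}\to H^{2k}(\fg,V);\qquad f\mapsto [f(K_h,\dots,K_h)],$$
whose values, for $k\geq1$, obstruct the splitting of the extension.

Herrera-Carmona and Ortiz \cite{HO} carried this construction over to extensions \eqref{eq:ext} of $L_\infty$-algebras, with coefficients in a representation up to homotopy $\V$ of $\fg$. Their main theorem \cite[Theorem 4.8]{HO} concerns linear maps $f:\wedge^k\fn[1]\to\V$ that intertwine the two actions of $\hg$. It states that $f\circ K_h^{\wedge k}$ is a cocycle whose class in $H(\fg,\V)$ is independent of $h$. We call such an $f$ a \textbf{strictly invariant polynomial} of degree $k$, and the resulting class a \textbf{strict class} of degree $k$.

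Strict invariance is not preserved by quasi-isomorphisms. We will see that all strict classes of positive degree of an extension may vanish, for all coefficients, while those of a quasi-isomorphic extension do not. In this paper we remove the strictness hypothesis, and we determine exactly which cohomology classes are Chern-Weil-Lecomte classes.

The extension has a \textbf{Weil complex} $W$, filtered by polynomial degree:
$$F^k=\prod_{j\geq k}C\big(\hg,\uHom(S^j(\fn[2]),\V)\big),\qquad W=F^0.$$
A cocycle in $F^k$ is called a \textbf{homotopy invariant polynomial} of degree $k$. By a \textbf{resolution} of \eqref{eq:ext} we mean a strict surjective quasi-isomorphism $\tg\to\hg$, regarded as a new extension of the same algebra $\fg$. Our first result describes the domain of the characteristic map; see Theorems \ref{thm:cw} and \ref{thm:strict}.

\begin{theorem*}
For every $k\geq 1$, evaluation on the curvature defines a map
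$$cw_k:H(F^k)\to H(\fg,\V)$$
which extends the map of \cite{HO}. It is independent of the section, natural, multiplicative and invariant under quasi-isomorphisms of extensions. Moreover:
\begin{enumerate}
\item Every class in $H(F^k)$ is represented by a strictly invariant polynomial of degree $k$ on a resolution, which is finite dimensional if $\hg$ and $\V$ are.
\item On a cofibrant resolution, the complex of strict invariants is quasi-isomorphic to $F^k$, for all $k\geq1$ and all $\V$ at once.
\end{enumerate}
\end{theorem*}

We turn to the image. Let us say that an $L_\infty$-morphism $T:\fh\to\fg$ \textbf{lifts in codimension $q$} if its restriction to some subalgebra $\fh_0\subseteq \fh$ lifts to $\hg$, where $\fh/\fh_0$ has dimension $q$ and is concentrated in even degrees. The argument of Bott's vanishing theorem shows that $T^*$ then kills the classes of degree $k>q$. Our main result is that this property characterizes them, and that it suffices to test it on one algebra. Let
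$$\ft_q=\K^q\ltimes\{\xi\in \K[t_1,\dots,t_q]\otimes\hg \mid \pi\xi\text{ is constant}\},$$
where $\K^q$ acts by partial derivatives, and let $T_q:\ft_q\to\fg$ be the map induced by $\pi$.

\begin{theorem*}
Let \eqref{eq:ext} be any extension of $L_\infty$-algebras, $\V$ any representation up to homotopy of $\fg$, and $k\geq1$. For a class $c\in H^m(\fg,\V)$ the following are equivalent:
\begin{enumerate}
\item $c$ belongs to the image of $cw_k$;
\item $c$ is a strict class of degree $k$ of some resolution;
\item $T^*c=0$ for every $T:\fh\to\fg$ that lifts in codimension less than $k$;
\item $T_{k-1}^*c=0$.
\end{enumerate}
\end{theorem*}

This is Theorem \ref{thm:main}, which also computes the kernel of $cw_k$ through a long exact sequence. For an extension of Lie algebras no resolution is needed in cohomological degree $2k$, and Lecomte's own map fits into an exact sequence
\begin{multline*}
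0\to H^{2k-1}(\fg,V)\to H^{2k-1}_{\rm inv}(\ft_{k-1},V)\to\Sym^k(\fn,V)^{\hg}\\
\to H^{2k}(\fg,V)\to H^{2k}_{\rm inv}(\ft_{k-1},V).
\end{multline*}
Here $H_{\rm inv}$ is the direct summand computed by $\GL_{k-1}$-invariant cochains. For $k=1$ we have $\ft_0=\hg$, and this is the five-term sequence of \cite{HS}.

Three examples delimit these results. For certain extensions of Heisenberg algebras all strict classes of positive degree vanish, whereas the derived classes give the exact codimension in which the extension splits. For finite dimensional Lie algebras, condition (3) can be tested on finite dimensional Lie algebras $\fh$ if $\fn$ is nilpotent, but not in general. Finally, an extension need not split even if all the maps $cw_k$ vanish for all coefficients.

Several ingredients come from earlier work. The morphism defined by the curvature, and the use of a relative Weil algebra to obtain Lecomte's map, are due to Kotov and Strobl \cite{KS}. Lecomte's construction has also been developed for Lie-Rinehart algebras \cite{Huebschmann} and for secondary classes \cite{Wagner}. The definition of homotopy invariant polynomials is modelled on that of closed forms in \cite{PTVV}. For a single dg Lie algebra and trivial coefficients, the derived functor of invariant forms was studied by Getzler and Kapranov \cite{GK} for $k=2$, and by Berest, Felder, Patotski, Ramadoss and Willwacher \cite{BFPRW} for all $k$, who relate it to cyclic homology. Our strictification is a relative, multilinear variant of the cotangent double of an $L_\infty$-algebra, for which see \cite{BL}. The implication $(1)\Rightarrow(3)$ adapts the argument of Bott \cite{Bott}; compare \cite{KT}. The invariant theory used for the converse goes back to Gelfand and Fuks \cite{GF}. For $\fg=0$, a Lie algebra $\hg$ and trivial coefficients, the isomorphism in Proposition \ref{prop:invariants} is due to Khoroshkin \cite[Section 2.1]{Khoroshkin}. To our knowledge the strictification over a fixed base and the characterization of the image are new, the latter even for Lie algebras.

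The paper is arranged as follows. Section \ref{sec:background} fixes the notation. Section \ref{sec:derived} constructs the derived map, and Section \ref{sec:strict} compares its domain with the strict one. Section \ref{sec:image} contains the proof of the main theorem and the examples.

\section{Background material}\label{sec:background}

We work over a field $\K$ of characteristic zero. Vector spaces are $\mathbb Z$-graded and of arbitrary dimension, differentials have degree one, and the Koszul sign rule is in force. The space $\uHom^m(E,\V)$ consists of all linear maps of degree $m$, and products of graded spaces are taken degreewise. In \cite{HO} all $L_\infty$-algebras are non-positively graded. We do not assume this, but our constructions can be carried out within that class.

\subsection{Graded vector spaces and their points}

Let $S(E)$ be the symmetric coalgebra of $E$, with coproduct $\Delta$. The \textbf{arity} of a monomial is its number of factors. To keep track of signs we evaluate multilinear maps on points. A \textbf{point} of $E$ is an element $x$ of degree zero in $\fa\otimes E$, where $\fa$ is a nilpotent graded commutative algebra. Linear maps are extended over $\K\oplus\fa$ by the Koszul rule. The element $e^x=\sum x^p/p!$ satisfies $\Delta e^x=e^x\otimes e^x$. For $\alpha\in\uHom(S(E),\V)$ and $y\in\fa\otimes E$ we write
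$$\alpha(x):=\alpha(e^x),\qquad \alpha'(x)y:=\alpha(ye^x).$$
The map $\alpha$ is determined by its values on points. Indeed, let $x=\sum a_iv_i$, where the $a_i$ have degree $-|v_i|$ and are subject only to $a_i^2=0$. Then the coefficient of $a_1\cdots a_p$ in $\alpha(x)$ is $\pm\alpha(v_1\cdots v_p)$.

A \textbf{formal map} from $E_1$ to $E_2$ is a degree zero map $A:S(E_1)\to E_2$ with $A(1)=0$. It corresponds to the coalgebra morphism $A_*:S(E_1)\to S(E_2)$ given by $A_*e^x=e^{A(x)}$, which satisfies
\begin{equation}\label{eq:chain}
A_*(ye^x)=\big(A'(x)y\big)e^{A(x)}.
\end{equation}
We put $A^*\alpha:=\alpha\circ A_*$.

\subsection{$L_\infty$-algebras and their cohomology}

An \textbf{$L_\infty$-algebra} is a graded vector space $\fg$ with a degree one map $Q:S(\fg[1])\to\fg[1]$ such that $Q(1)=0$ and $Q'(x)Q(x)=0$. Equivalently, the coderivation $d_Q$ defined by $d_Qe^x=Q(x)e^x$ squares to zero. A \textbf{subalgebra} is a graded subspace closed under $Q$. An \textbf{$L_\infty$-morphism} $\fg_1\to\fg_2$ is a formal map $A$ from $\fg_1[1]$ to $\fg_2[1]$ with $A'(x)Q_1(x)=Q_2(A(x))$. It is \textbf{strict} if it is linear, and a \textbf{quasi-isomorphism} if its linear part is one.

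A \textbf{representation up to homotopy}, or \textbf{ruth}, is a degree one map $\rho:S(\fg[1])\otimes\V\to\V$ such that
$$\rho\big(Q(x)e^x\otimes v\big)+\rho(x)\rho(x)v=0,\qquad\text{where }\rho(x)v:=\rho(e^x\otimes v).$$
Its cochain complex is $C(\fg,\V)=\uHom(S(\fg[1]),\V)$, with differential
\begin{equation}\label{eq:D}
(D\alpha)(x)=\rho(x)\alpha(x)-(-1)^{|\alpha|}\alpha'(x)Q(x).
\end{equation}
The cohomology is denoted by $H(\fg,\V)$. These are the definitions of \cite[Sections 2 and 3]{HO}, evaluated on points. A ruth pulls back along an $L_\infty$-morphism $A$, and $A^*$ is then a cochain map. We keep the letter $\V$ for all such pullbacks.

A cochain complex is the product of its components of fixed arity. Neither differentials nor pullbacks lower the arity, so the following lemma applies to them.

\begin{lemma}\label{lem:arity}
Consider two complexes of the form $\prod_{p\geq0}C_p$ and a cochain map between them. Suppose that neither the map nor the differentials lower $p$. If the map is a quasi-isomorphism on each associated graded piece, then it is a quasi-isomorphism.
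\end{lemma}

\begin{proof}
The cone has acyclic graded pieces. Hence a cocycle of the cone that starts in $C_p$ can be made to start in $C_{p+1}$, by subtracting the differential of an element of $C_p$. The successive corrections add up to an element of the product.
\end{proof}

\subsection{Extensions}

An \textbf{extension} is a short exact sequence \eqref{eq:ext} of strict morphisms. From now on we fix one, together with a ruth $(\V,\rho)$ of $\fg$. We write $E=\hg[1]$ and $N=\fn[1]$, and we denote the structure of $\hg$ by $\hat Q$. Since $\pi$ is strict, $\hat Q'(x)y$ lies in $\fa\otimes N$ whenever $y$ does. A \textbf{section} is a degree zero linear map $h:\fg[1]\to E$ with $\pi h=\mathrm{id}$.

A \textbf{morphism of extensions} is a pair of $L_\infty$-morphisms $\hat\Phi:\hg_1\to\hg_2$ and $\Phi:\fg_1\to\fg_2$ with $\pi_2\hat\Phi=\Phi\pi_1$. It is a quasi-isomorphism if both maps are. A \textbf{resolution} of \eqref{eq:ext} is a strict surjective quasi-isomorphism $\phi:\tg\to\hg$. It defines an extension $\pi\phi:\tg\to\fg$ with kernel $\tilde\fn$, and $(\phi,\mathrm{id})$ is a quasi-isomorphism of extensions.

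\section{The derived Chern-Weil-Lecomte map}\label{sec:derived}

\subsection{The Weil complex of an extension}

Let $\K[\epsilon]$ be the differential graded algebra with $|\epsilon|=-1$, $\epsilon^2=0$ and differential $\epsilon\mapsto-1$. Since $\fn$ is an ideal,
$$\fw:=\hg\oplus\epsilon\fn$$
is a subalgebra of the $L_\infty$-algebra $\K[\epsilon]\otimes\hg$. A point of $\fw[1]$ has the form $x+\epsilon y$, where $x$ is a point of $E$ and $y\in\fa\otimes N$ has degree one. The structure is
\begin{equation}\label{eq:Qw}
Q_\fw(x+\epsilon y)=\hat Q(x)-\epsilon\,\hat Q'(x)y-y.
\end{equation}
The map $\varpi:\fw\to\fg$, $x+\epsilon y\mapsto\pi x$, is a strict morphism.

\begin{definition}
The \textbf{Weil complex} of the extension is $W:=C(\fw,\V)$. We denote by $W^j$ the space of cochains with exactly $j$ arguments in $\epsilon N\cong\fn[2]$, and we put $F^k:=\prod_{j\geq k}W^j$.
\end{definition}

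Let $\delta$ be the coderivation of $S(\fw[1])$ that extends the last term $\epsilon y\mapsto -y$ of \eqref{eq:Qw}. The differential of $W$ splits as $D=L+d$, where $d\omega=-(-1)^{|\omega|}\omega\circ\delta$ maps $W^j$ to $W^{j+1}$, and $L$ preserves $W^j$. Hence $L^2=d^2=Ld+dL=0$, and each $F^k$ is a subcomplex.

Put $M_j:=\uHom(S^j(\epsilon N),\V)$, so that $W^j=\uHom(S(E),M_j)$. By \eqref{eq:D} and \eqref{eq:Qw}, $L$ is the differential of $C(\hg,M_j)$ for the ruth $\mu$ given by
\begin{equation}\label{eq:mu}
(\mu(x)f)(\epsilon y)=\rho(\pi x)f(\epsilon y)+(-1)^{|f|}f'(\epsilon y)\big(\epsilon\,\hat Q'(x)y\big).
\end{equation}
This is the ruth induced by $\rho$ and by the adjoint action on $\fn$.

The elements of $M_k\subseteq W^k$, which have no arguments in $E$, are called \textbf{constant}. A constant element $f$ satisfies $df=0$ and $(Lf)(x)=\mu(x)f$. The \textbf{complex of strict invariants} is
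$$\Inv^k:=\{f\in M_k\mid Lf\in M_k\}\subseteq F^k.$$
Its cocycles are the maps $S^k(\fn[2])\to\V$ that intertwine the actions of $\hg$. Under the d\'ecalage isomorphism $S^k(\fn[2])\cong(\wedge^k\fn[1])[k]$ they form the space $\uHom^\bullet(\wedge^k\fn[1],\V)^{\hg}$ of \cite{HO}. These are the strictly invariant polynomials.

\begin{definition}
A \textbf{homotopy invariant polynomial} of degree $k$ is a cocycle of $F^k$. Explicitly, it is a sequence $\omega_j\in C(\hg,M_j)$, $j\geq k$, with
$$L\omega_k=0,\qquad L\omega_{j+1}+d\omega_j=0.$$
\end{definition}

We need a relative form of the formal Poincar\'e lemma. Let $Z^k$ be the kernel of $d$ on $W^k$. It is a subcomplex of $F^k$ with differential $L$.

\begin{lemma}\label{lem:poincare}
The map $\varpi^*$ identifies $C(\fg,\V)$ with $Z^0$, and $Z^k=dW^{k-1}$ for $k\geq1$. For every $k\geq0$ the inclusion $Z^k\to F^k$ is a quasi-isomorphism. In particular, $\varpi^*:C(\fg,\V)\to W$ is a quasi-isomorphism.
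\end{lemma}

\begin{proof}
A section $h$ gives a decomposition $\fw[1]=h(\fg[1])\oplus N\oplus\epsilon N$. Let $\kappa$ be the coderivation that extends $y\mapsto-\epsilon y$ on $N$ and zero on the other two summands. Then $\delta\kappa+\kappa\delta$ multiplies a monomial by the number of its factors in $N\oplus\epsilon N$. Both $\delta$ and $\kappa$ preserve this number and the arity. Writing $W^j_p$ for the component of arity $p$, we conclude that
$$0\to\uHom(S^p(\fg[1]),\V)\stackrel{\varpi^*}{\longrightarrow}W^0_p\stackrel{d}{\longrightarrow}W^1_p\stackrel{d}{\longrightarrow}\cdots\stackrel{d}{\longrightarrow}W^p_p\to0$$
is exact. Taking the product over $p$ proves the first two claims.

The graded piece of arity $p$ of $F^k$ is the total complex of a double complex with finitely many columns $W^k_p,\dots,W^p_p$. Its rows are resolutions of the corresponding piece of $Z^k$. Thus $Z^k\to F^k$ is a quasi-isomorphism on graded pieces, and Lemma \ref{lem:arity} applies.
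\end{proof}

\subsection{Curvature}

Let $T:\fh\to\fg$ be an $L_\infty$-morphism, and let $A$ be a formal map from $\fh[1]$ to $E$ with $\pi A=T$. Its \textbf{curvature} is
$$K_A(z):=\hat Q(A(z))-A'(z)Q_\fh(z).$$
It takes values in $N$, because $T$ is a morphism. For $T=\mathrm{id}$ and a section $A=h$ this is the curvature $K_h$ of \cite{HO}. The next lemma is a relative version of the field strength morphism of \cite{KS}.

\begin{lemma}\label{lem:sigma}
The formal map $\sigma_A:=A+\epsilon K_A$ is an $L_\infty$-morphism $\fh\to\fw$, and $\varpi\sigma_A=T$.
\end{lemma}

\begin{proof}
We have $K_A=\hat Q\circ A_*-A\circ d_{Q_\fh}$. Using $d_{Q_\fh}^2=0$ and \eqref{eq:chain}, and then $\hat Q'\hat Q=0$, we obtain the Bianchi identity
$$K_A'(z)Q_\fh(z)=\hat Q'(A(z))\big(A'(z)Q_\fh(z)\big)=-\hat Q'(A(z))K_A(z).$$
Therefore
$$\sigma_A'(z)Q_\fh(z)=\hat Q(A(z))-K_A(z)-\epsilon\,\hat Q'(A(z))K_A(z),$$
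which equals $Q_\fw(\sigma_A(z))$ by \eqref{eq:Qw}. The last claim is clear.
\end{proof}

Explicitly, for $\omega=\sum\omega_j\in W$ one has
\begin{equation}\label{eq:pullback}
(\sigma_A^*\omega)(z)=\sum_j\frac1{j!}\,\omega_j\Big(e^{A(z)}\big(\epsilon K_A(z)\big)^j\Big).
\end{equation}

\subsection{The characteristic map}

Given a section $h$, the \textbf{derived Chern-Weil-Lecomte map} is
$$cw_k:H(F^k)\to H(\fg,\V);\qquad[\omega]\mapsto[\sigma_h^*\omega].$$

\begin{theorem}\label{thm:cw}
The maps $cw_k$ have the following properties.
\begin{enumerate}
\item The class $cw_k[\omega]$ is the unique class $c$ with $\varpi^*c=[\omega]$ in $H(W)$. In particular, it is independent of $h$.
\item If $f$ is strictly invariant, then $cw_k[f]$ is the class $[f\circ K_h^{\wedge k}]$ of \cite{HO}, up to the factor $1/k!$ and the d\'ecalage sign.
\item A morphism of extensions $(\hat\Phi,\Phi)$ induces a map $\hat\Phi^*$ on $H(F^k)$ such that $cw_k\circ\hat\Phi^*=\Phi^*\circ cw_k$. For a quasi-isomorphism of extensions, $\hat\Phi^*$ is an isomorphism.
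\item For the products induced by a ruth map $\V_1\otimes\V_2\to\V_3$, one has $cw_{k+l}(\omega_1\omega_2)=cw_k(\omega_1)\,cw_l(\omega_2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\varpi\sigma_h=\mathrm{id}$, the map $\sigma_h^*$ is a left inverse of $\varpi^*$. By Lemma \ref{lem:poincare} it is the inverse of $\varpi^*$ in cohomology, which proves (1). For constant $f$, formula \eqref{eq:pullback} reduces to $f((\epsilon K_h)^k)/k!$, which gives (2).

For (3), extend $\hat\Phi$ linearly over $\K[\epsilon]$. The result is the $L_\infty$-morphism
$$x+\epsilon y\mapsto\hat\Phi(x)+\epsilon\,\hat\Phi'(x)y.$$
It sends $\fw_1$ to $\fw_2$, because $\pi_2\hat\Phi'(x)y=\Phi'(\pi_1x)\pi_1y=0$, and it covers $\Phi$. Its pullback $\hat\Phi^*$ preserves each $W^j$, so naturality follows from (1).

Suppose that $\hat\Phi$ and $\Phi$ are quasi-isomorphisms. By the five lemma, the linear part of $\hat\Phi$ also gives a quasi-isomorphism $N_1\to N_2$. The graded piece of arity $p$ of $F^k$ has a finite filtration with quotients $\uHom(S^{p-j}(E)\otimes S^j(\epsilon N),\V)$, whose differentials are induced by those of $E$, $N$ and $\V$. On each quotient $\hat\Phi^*$ is a quasi-isomorphism, by the K\"unneth formula in characteristic zero. We conclude by Lemma \ref{lem:arity}.

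Finally, the cochain product is the pointwise product. It satisfies the Leibniz rule \cite[Section 3.3]{HO}, sends $F^k\otimes F^l$ to $F^{k+l}$ and commutes with $\sigma_h^*$. This proves (4).
\end{proof}

The pullback $\hat\Phi^*$ preserves $W^j$, so it commutes with $L$ and $d$ separately and preserves $Z^k$. If $\hat\Phi$ is strict, it also preserves constant elements.

\section{Strictification of invariant polynomials}\label{sec:strict}

In this section we show that $H(F^k)$ is the derived functor of the strict domain. The base $\fg$ and the coefficients $\V$ are never changed. Objects attached to a resolution $\tg$ carry a tilde.

\subsection{Making a closed element constant}

The idea is to adjoin to $\hg$ the ruth $M_{k-1}$, together with a shifted copy that cancels it in cohomology. The larger algebra carries a tautological element of $\tilde W^{k-1}$, and a change of coordinates absorbs a given primitive into it.

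\begin{proposition}\label{prop:constant}
Let $k\geq1$ and let $\alpha\in Z^k$ be homogeneous. There are a resolution $\phi:\tg\to\hg$ and an element $\beta\in\tilde Z^k$ such that $\phi^*\alpha-L\beta$ is constant. If $\hg$ and $\V$ are finite dimensional, then $\tg$ can be chosen finite dimensional. If $\hg$ is non-positively graded, then $\tg$ can also be chosen non-positively graded.
\end{proposition}

\begin{proof}
Replacing $\V$ by a shift, we may assume that $|\alpha|=1$. Put $M:=M_{k-1}$, with the action $\mu$ of \eqref{eq:mu}. By Lemma \ref{lem:poincare} we have $\alpha=d\theta$ for some $\theta\in W^{k-1}=C(\hg,M)$ of degree zero. Constant elements are killed by $d$, so we may assume that $\theta(0)=0$.

Let $\eta$ be a symbol of degree one. The tensor product $M\oplus\eta M$ of the acyclic complex $\K\to\K\eta$ with $M$ is a ruth of $\hg$. The corresponding semidirect product is the $L_\infty$-structure on $E\oplus M\oplus\eta M$ given by
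$$x+p+\eta r\ \longmapsto\ \hat Q(x)+\mu(x)p+\eta\big(p-\mu(x)r\big).$$
Transport this structure along the invertible formal map $x+p+\eta r\mapsto x+(p+\theta(x))+\eta r$. Since $(L\theta)(x)=\mu(x)\theta(x)-\theta'(x)\hat Q(x)$, we obtain an $L_\infty$-algebra $\tg$ with $\tg[1]=E\oplus M\oplus\eta M$ and
\begin{equation}\label{eq:Qtilde}
\tilde Q(x+p+\eta r)=\hat Q(x)+\big(\mu(x)p-(L\theta)(x)\big)+\eta\big(p-\theta(x)-\mu(x)r\big).
\end{equation}
The projection $\phi$ onto $E$ is strict and surjective. Its kernel is the acyclic complex $M\oplus\eta M$, so $\phi$ is a resolution.

Let $\mathsf p,\mathsf r\in C(\tg,M)$ be the linear cochains, of degrees $0$ and $-1$, that send $x+p+\eta r$ to $p$ and to $r$. By \eqref{eq:D} and \eqref{eq:Qtilde},
$$(D\mathsf r)(x+p+\eta r)=\mu(x)r+\big(p-\theta(x)-\mu(x)r\big)=p-\theta(x).$$
Since $\phi$ is strict, precomposition with $\phi:\tilde\fn\to\fn$ is a map $M\to\tilde M_{k-1}$ of ruths of $\tg$. We use it to regard $\mathsf p$ and $\mathsf r$ as elements of $\tilde W^{k-1}$. The last identity then reads $L\mathsf r=\mathsf p-\phi^*\theta$. Applying $d$ gives
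$$d\mathsf p=\phi^*\alpha-L(d\mathsf r).$$
The element $\mathsf p$ has exactly one argument in $\tg[1]$, and $d$ lowers the number of such arguments by one. Hence $d\mathsf p$ is constant, and we take $\beta=d\mathsf r$.

If $\hg$ and $\V$ are finite dimensional, so is $M$. Suppose that $\hg$ is non-positively graded. The elements of negative degree in $\tg$, together with the cocycles of degree zero, form a subalgebra, because the bracket of arity $i$ has degree $2-i$ and the binary bracket of two cocycles is a cocycle. This subalgebra is still a resolution of $\hg$, since a surjective quasi-isomorphism is surjective on cocycles. We restrict $\beta$ to it.
\end{proof}

\subsection{Cofibrant resolutions}

We call $\hg$ \textbf{cofibrant} if every strict surjective quasi-isomorphism onto $\hg$ has a strict section. Every extension has a cofibrant resolution, by the usual construction for algebras over a dg operad \cite{Hinich}, which we recall.

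Start with the free $L_\infty$-algebra on the underlying complex of $\hg$. It maps strictly onto $\hg$, and surjectively on cocycles. For each cocycle $z$ whose image is a coboundary $\partial y$, freely adjoin a generator with differential $z$ and image $y$. Repeating this countably many times yields a resolution. A section of a strict surjective quasi-isomorphism onto it is constructed first on the initial complex and then generator by generator, using that the kernel is acyclic. If $\hg$ is non-positively graded, so are all the generators.

\begin{theorem}\label{thm:strict}
Let $k\geq1$.
\begin{enumerate}
\item For every class $[\omega]\in H^m(F^k)$ there are a resolution $\phi:\tg\to\hg$ and a strictly invariant polynomial $f$ of degree $k$ on $\tilde\fn$ with $[f]=\phi^*[\omega]$. The resolution can be chosen with the additional properties listed in Proposition \ref{prop:constant}.
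\item If $\hg$ is cofibrant, then $\Inv^k\to F^k$ is a quasi-isomorphism for every ruth $\V$ of $\fg$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:poincare}, $[\omega]$ is represented by some $\alpha\in Z^k$ with $L\alpha=0$. The constant element $f=\phi^*\alpha-L\beta$ of Proposition \ref{prop:constant} satisfies $Lf=0$. This proves (1).

Suppose that $\hg$ is cofibrant. Given a homogeneous $\alpha\in Z^k$, choose $\phi$ and $\beta$ as in Proposition \ref{prop:constant}, and let $s$ be a strict section of $\phi$. Then $\alpha-L(s^*\beta)=s^*(\phi^*\alpha-L\beta)$ is constant. Thus
\begin{equation}\label{eq:decomp}
Z^k=M_k+L(Z^k).
\end{equation}
It follows that every cocycle of $Z^k$ is cohomologous to a constant cocycle. Next let $f\in\Inv^k$ be of the form $f=L\alpha$ with $\alpha\in Z^k$. By \eqref{eq:decomp} we have $f=Lf_1$ with $f_1$ constant, and $f_1\in\Inv^k$ because $Lf_1$ is constant. Hence $\Inv^k\to Z^k$ is a quasi-isomorphism, and (2) follows from Lemma \ref{lem:poincare}.
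\end{proof}

\section{The image of the Chern-Weil-Lecomte map}\label{sec:image}

\subsection{Bott vanishing}

\begin{definition}
An $L_\infty$-morphism $T:\fh\to\fg$ \textbf{lifts in codimension $q$} if there are a subalgebra $\fh_0\subseteq\fh$ and an $L_\infty$-morphism $\Lambda:\fh_0\to\hg$ such that $\pi\Lambda=T|_{\fh_0}$, and $\fh/\fh_0$ is $q$-dimensional and concentrated in even degrees.
\end{definition}

\begin{proposition}\label{prop:bott}
If $T$ lifts in codimension $q$, then $T^*\circ cw_k=0$ for every $k>q$.
\end{proposition}

\begin{proof}
Choose a section $h$ and a degree zero linear projection $\pr:\fh[1]\to\fh_0[1]$. Put
$$A(z):=hT(z)+(\Lambda-hT)(\pr z).$$
Then $\pi A=T$, and $A$ restricts to $\Lambda$ on $\fh_0$. Since $\fh_0$ is a subalgebra and $\Lambda$ is a morphism, $K_A$ vanishes on the points of $\fh_0[1]$.

Let $e_1,\dots,e_q$ be a homogeneous basis of $\ker(\pr)$, and write a point of $\fh[1]$ as $z=\pr z+\sum u^ie_i$. The $e_i$ are odd in $\fh[1]$, so the $u^i\in\fa$ are odd. The coefficients of $K_A(z)$ lie in the ideal generated by $u^1,\dots,u^q$, whose $(q+1)$-st power is zero. By \eqref{eq:pullback},
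\begin{equation}\label{eq:kill}
\sigma_A^*(F^{q+1})=0.
\end{equation}
For a cocycle $\omega\in F^k$, Lemma \ref{lem:sigma} and Theorem \ref{thm:cw}(1) now give
$$T^*cw_k[\omega]=\sigma_A^*\varpi^*cw_k[\omega]=[\sigma_A^*\omega]=0.\qedhere$$
\end{proof}

\subsection{The test algebra}

Let $U=\K^q$, placed in degree zero, with basis $e_i$ and dual coordinates $t_i$. The space
$$\fs_q:=\hg\oplus\bigoplus_{l\geq1}S^l(U^*)\otimes\fn\ \subseteq\ \K[t_1,\dots,t_q]\otimes\hg$$
is a subalgebra, and the operators $\partial_i=\partial/\partial t_i$ are commuting derivations of all its brackets. We can therefore form the semidirect product $\ft_q:=U\ltimes\fs_q$. On a point $u+\xi$, with $u=\sum u^ie_i$, its structure is
$$Q(u+\xi)=\hat Q(\xi)-\sum_iu^i\partial_i\xi.$$
If $\hg$ is a Lie algebra or is non-positively graded, then the same holds for $\ft_q$.

The polynomial $\pi\xi$ is constant, and $T_q(u+\xi):=\pi\xi$ is a strict morphism $\ft_q\to\fg$. It lifts in codimension $q$, since evaluation at $t=0$ is a morphism $\fs_q\to\hg$. We extend this lift by $A(u+\xi):=\xi(0)$. The curvature is $K_A(u+\xi)=\sum u^i(\partial_i\xi)(0)$, so Lemma \ref{lem:sigma} provides the morphism
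\begin{equation}\label{eq:sigmaq}
\sigma_q:\ft_q\to\fw;\qquad\sigma_q(u+\xi)=\xi(0)+\epsilon\sum_iu^i(\partial_i\xi)(0).
\end{equation}
The group $\GL(U)$ acts on $\ft_q$ by strict automorphisms, and both $T_q$ and $\sigma_q$ are invariant. Let $C_{\rm inv}(\ft_q,\V)$ be the complex of invariant cochains, and let $H_{\rm inv}(\ft_q,\V)$ be its cohomology.

\begin{proposition}\label{prop:invariants}
The complex $C_{\rm inv}(\ft_q,\V)$ is a direct summand of the complex $C(\ft_q,\V)$, and $\sigma_q^*$ induces an isomorphism of complexes
$$W/F^{q+1}\cong C_{\rm inv}(\ft_q,\V).$$
\end{proposition}

\begin{proof}
The space $S(\ft_q[1])$ is a direct sum of finite dimensional rational representations of $\GL(U)$. Let $R$ be the equivariant projection onto its invariants. These projections commute with equivariant maps, in particular with $d_Q$ and with
$$((T_q)_*\otimes\mathrm{id})\circ\Delta:S(\ft_q[1])\to S(\fg[1])\otimes S(\ft_q[1]),$$
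where the action on $S(\fg[1])$ is trivial. The two terms of \eqref{eq:D} are built from these two maps. Hence $\alpha\mapsto\alpha\circ R$ is a cochain map, and it is a projection onto $C_{\rm inv}(\ft_q,\V)$.

By \eqref{eq:kill}, $\sigma_q^*$ factors through $W/F^{q+1}$. To see that the induced map is bijective, we use the decomposition
$$\ft_q[1]=U[1]\oplus E\oplus\bigoplus_{l\geq1}S^l(U^*)\otimes N.$$
Evaluate an invariant cochain on vectors $v_1,\dots,v_j\in U[1]$, on any number of elements of $E$, and on elements $\varphi_b\otimes y_b\in S^{l_b}(U^*)\otimes N$ for $b=1,\dots,r$. Fix the $y_b$ and the elements of $E$. What remains is an invariant $\V$-valued multilinear form in the $v_a$ and the $\varphi_b$, alternating in the $v_a$.

By the first fundamental theorem for $\GL(U)$ \cite{Weyl}, such a form is a linear combination of complete contractions of the vectors with the tensors $\varphi_b$. Alternation kills every contraction in which two vectors are inserted into the same symmetric tensor. The form therefore vanishes unless $r=j$ and all $l_b=1$. In that case it equals $\det(\varphi_b(v_a))$ times a coefficient in $\V$.

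This determinant is identically zero for $j>q$, and nonzero for $j\leq q$. In the latter case the coefficient is uniquely determined, and it depends multilinearly on the remaining arguments. The symmetry of the cochain says exactly that it is graded symmetric in the elements of $E$ and graded skew-symmetric in the $y_b$. By d\'ecalage, such a coefficient is the same thing as an element of $W^j$. This identifies $C_{\rm inv}(\ft_q,\V)$ with $\prod_{j\leq q}W^j$.

Finally, let $\omega\in W^j$ with $j\leq q$. By \eqref{eq:sigmaq},
$$(\sigma_q^*\omega)(u+\xi)=\frac1{j!}\,\omega\Big(e^{\xi(0)}\Big(\epsilon\sum_iu^i(\partial_i\xi)(0)\Big)^j\Big).$$
Polarizing, we find the invariant cochain whose coefficient is $\omega$, up to Koszul signs. This proves bijectivity.
\end{proof}

\subsection{Image and kernel}

We can now prove the main result of the paper.

\begin{theorem}\label{thm:main}
Let \eqref{eq:ext} be an extension of $L_\infty$-algebras, $\V$ a ruth of $\fg$, and $k\geq1$. There is a long exact sequence
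\begin{multline}\label{eq:les}
\cdots\to H^{m-1}(\fg,\V)\xrightarrow{T_{k-1}^*}H^{m-1}_{\rm inv}(\ft_{k-1},\V)\to H^m(F^k)\\
\xrightarrow{cw_k}H^m(\fg,\V)\xrightarrow{T_{k-1}^*}H^m_{\rm inv}(\ft_{k-1},\V)\to\cdots.
\end{multline}
For a class $c\in H^m(\fg,\V)$ the following are equivalent:
\begin{enumerate}
\item $c$ belongs to the image of $cw_k$;
\item $c$ is a strict class of degree $k$ of some resolution;
\item $T^*c=0$ for every $T:\fh\to\fg$ that lifts in codimension less than $k$;
\item $T_{k-1}^*c=0$ in $H^m(\ft_{k-1},\V)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the long exact sequence of $0\to F^k\to W\to W/F^k\to0$. Identify $H(W)$ with $H(\fg,\V)$ by Lemma \ref{lem:poincare}, and $H(W/F^k)$ with $H_{\rm inv}(\ft_{k-1},\V)$ by Proposition \ref{prop:invariants}. The first map becomes $cw_k$, by Theorem \ref{thm:cw}(1). The second becomes $\sigma_{k-1}^*\varpi^*=T_{k-1}^*$. This gives \eqref{eq:les}.

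By Theorem \ref{thm:cw}(3), the map $cw_k$ has the same image for an extension and for any of its resolutions. Thus (2) implies (1), and the converse follows from Theorem \ref{thm:strict}(1). Proposition \ref{prop:bott} shows that (1) implies (3), and (4) is a special case of (3). Finally, $H_{\rm inv}(\ft_{k-1},\V)$ injects into $H(\ft_{k-1},\V)$ by Proposition \ref{prop:invariants}. Hence (4) implies (1) by the exactness of \eqref{eq:les}.
\end{proof}

For $k=1$ the theorem says that the image of $cw_1$ is the whole kernel of $\pi^*:H(\fg,\V)\to H(\hg,\V)$. For Lie algebras it has the following consequence, whose first part involves only Lecomte's original map.

\begin{corollary}\label{cor:lie}
Let \eqref{eq:ext} be an extension of Lie algebras, $V$ a $\fg$-module, and $k\geq1$.
\begin{enumerate}
\item Lecomte's map fits into an exact sequence
\begin{multline*}
0\to H^{2k-1}(\fg,V)\to H^{2k-1}_{\rm inv}(\ft_{k-1},V)\to\Sym^k(\fn,V)^{\hg}\\
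\to H^{2k}(\fg,V)\to H^{2k}_{\rm inv}(\ft_{k-1},V).
\end{multline*}
Its image consists exactly of the classes killed by every homomorphism of Lie algebras $\fh\to\fg$ that lifts in codimension less than $k$.
\item If $\hg$ is finite dimensional and $\fn$ is nilpotent, then it suffices to consider finite dimensional Lie algebras $\fh$, both here and in Theorem \ref{thm:main}(3).
\end{enumerate}
\end{corollary}

\begin{proof}
The complex $F^k$ vanishes in degrees below $2k$, and in degree $2k$ it consists of constant elements. Hence $H^{2k-1}(F^k)=0$ and $H^{2k}(F^k)=\Sym^k(\fn,V)^{\hg}$. Since $\ft_{k-1}$ is a Lie algebra, (1) follows from Theorem \ref{thm:main}.

For (2), let $\fn^1=\fn$ and $\fn^{l+1}=[\fn,\fn^l]$. Then
$$U\ltimes\Big(\hg\oplus\bigoplus_{l\geq1}S^l(U^*)\otimes\fn^l\Big)$$
is a finite dimensional $\GL(U)$-stable subalgebra of $\ft_q$. The proof of Proposition \ref{prop:invariants} applies to it unchanged, because the summand with $l=1$ is the same. We may therefore use it in place of $\ft_q$.
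\end{proof}

\begin{remark}
Consider any rule that assigns a cohomology class of the base to each extension with a given kernel, compatibly with pullback along strict morphisms. Suppose that the class vanishes whenever the identity of the base lifts in codimension less than $k$. Then all values of the rule lie in the image of $cw_k$. Indeed, the pullback of any extension along $T_{k-1}$ splits over $\fs_{k-1}$, so condition (4) of Theorem \ref{thm:main} holds.
\end{remark}

\subsection{Examples}

All algebras in this subsection are finite dimensional Lie algebras, and the coefficients are trivial unless stated otherwise. The first example shows that the derived map is a proper extension of the strict one, in every degree $k$.

\begin{example}[\textbf{Heisenberg algebras}]
Let $(X,\alpha)$ and $(Y,\beta)$ be symplectic vector spaces of dimensions $2a$ and $2b$, with $1\leq a<b$. Let $\hg=X\oplus Y\oplus\K z$ be the Heisenberg algebra of $\alpha+\beta$. Put $\fn=X\oplus\K z$, so that $\fg=Y$ is abelian. The obvious section has curvature $\pm\beta\otimes z$.

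All strict classes of degree $k\geq1$ vanish, for every ruth $\V$. Indeed, choose $v,w\in X$ with $[v,w]=z$. Since $\pi v=0$, a strictly invariant polynomial satisfies $f\circ\ad_v=0$. Thus $f(z^k)=f(\ad_v(wz^{k-1}))=0$.

On the other hand, for $a<j\leq b$ the class $\beta^j$ lies in the image of $cw_{j-a}$ and not in the image of $cw_{j-a+1}$. To see the first claim, let $\zeta\in W^0$ be the coordinate along $z$. Then $D\zeta=\pm(\alpha+\beta)+d\zeta$, so $\varpi^*\beta$ is cohomologous to $-\alpha\mp d\zeta$. The $j$-th power of this cocycle lies in $F^{j-a}$, because $\alpha^{a+1}=0$.

For the second claim, choose orthogonal symplectic subspaces $Y_1,Y_2\subseteq Y$ of dimensions $2a$ and $2(j-a)$, and put $\fh=Y_1\oplus Y_2$. Let $\fh_0$ be the sum of $Y_1$ and a Lagrangian subspace of $Y_2$. There is a linear map $\ell:\fh_0\to X$ with $\ell^*\alpha=-\beta|_{\fh_0}$, and $y\mapsto y+\ell y$ is a homomorphism $\fh_0\to\hg$. So the inclusion $\fh\to\fg$ lifts in codimension $j-a$. It does not kill $\beta^j$, and Proposition \ref{prop:bott} gives the claim.

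Taking $j=b$, we find that $b-a$ is the least codimension of a subalgebra of $\fg$ over which the extension splits, and that $cw_{b-a}$ detects this bound. By Theorem \ref{thm:strict}, the nonzero class $\beta^b$ is a strict class of degree $b-a$ of a finite dimensional, non-positively graded resolution. Strict classes are therefore not invariant under quasi-isomorphisms of extensions.
\end{example}

The next example shows that the nilpotence hypothesis in Corollary \ref{cor:lie}(2) cannot be dropped.

\begin{example}[\textbf{Finite dimensional tests do not suffice}]
Let $\mathfrak b\subseteq\mathfrak{gl}_3$ be spanned by $x_1=E_{12}$, $x_2=E_{23}$, $a=E_{13}$ and the identity matrix $\tau$. Let $P=\K^3$, with basis $p_i$ and dual basis $p_i^*$. Define
$$\hg:=\mathfrak b\ltimes\big(P\oplus P^*\oplus\langle y_1,y_2,z\rangle\big).$$
Here $\mathfrak b$ acts in the standard way on $P$ and $P^*$, and trivially on $y_1,y_2,z$. The only nonzero brackets in the second factor are $[p,p^*]=p^*(ap)z$ and $[y_1,y_2]=z$. Put
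$$\fm:=P\oplus P^*\oplus\langle a,z\rangle,\qquad\fn:=\fm\oplus\K\tau,\qquad\hg_0:=\mathfrak b\oplus\langle y_1,y_2,z\rangle.$$
Then $\fg=\hg/\fn$ is abelian, and we let $c:=x_1^*\wedge x_2^*\wedge y_1^*\wedge y_2^*\in H^4(\fg,\K)$.

Consider the three extensions $\hg\to\fg$, $\hg\to\hg/\fm=\fg\oplus\K\tau$ and $\hg_0\to\fg$. In each of them the obvious section has curvature $\pm(x_1^*\wedge x_2^*\otimes a+y_1^*\wedge y_2^*\otimes z)$. So the class of an invariant quadratic form $f$ on the kernel is a fixed nonzero multiple of $f(a,z)\,c$. For the first extension, invariance forces
$$f(a,z)=f(a,[p_3,p_1^*])=f(p_1,p_1^*)=f([\tau,p_1],p_1^*)=f(\tau,[p_1,p_1^*])=0.$$
Thus $c$ is not in the image of $cw_2$. For the other two extensions it is. On $\fm$ we take the invariant form whose only nonzero pairings are $f(a,z)=1$ and $f(p,p^*)=p^*(p)$. The kernel of $\hg_0\to\fg$ is central, so every form on it is invariant.

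We claim that nevertheless $T^*c=0$ whenever $\fh$ is a finite dimensional Lie algebra and $T:\fh\to\fg$ has a lift $\Lambda$ on a subalgebra $\fh_0$ of codimension at most one. Let $\fh=\mathfrak l\ltimes\mathfrak r$ be a Levi decomposition. Since $\fg$ is abelian, $T^*c$ lies in the subcomplex of $\mathfrak l$-basic cochains, which is the complex of $\mathfrak l$-invariant cochains of $\mathfrak r$. By complete reducibility, $T^*c$ is exact as soon as its restriction to $\mathfrak r$ is. We may therefore assume that $\fh$ is solvable. Let $\chi:\fh_0\to\K$ be the $\tau$-coordinate of $\Lambda$.

If $\chi$ vanishes on $\fh_0\cap[\fh,\fh]$, then it extends to a character of $\fh$. Together with $T$, this character defines a homomorphism $\fh\to\hg/\fm$ that is lifted by $\Lambda$ on $\fh_0$. Proposition \ref{prop:bott}, applied to the second extension, gives $T^*c=0$.

Otherwise choose $w\in\fh_0\cap[\fh,\fh]$ with $\chi(w)\neq0$. As $\fh$ is solvable, $\ad_w$ is nilpotent. Hence $\Lambda(\fh_0)$ lies in the generalized null space of $\ad_{\Lambda(w)}$. Write $\Lambda(w)=s+v$ with $s\in\hg_0$ and $v\in P\oplus P^*$. The operator $\ad_s$ is nilpotent on $\hg_0$, and it is invertible on $P\oplus P^*$, where its eigenvalues are $\pm\chi(w)$. Choose $v_1\in P\oplus P^*$ with $[s,v_1]=v$. The automorphism $\exp(\ad_{v_1})$ covers the identity of $\fg$ and sends $\Lambda(w)$ into $s+\K z$. After composing $\Lambda$ with it, the generalized null space is $\hg_0$, so $\Lambda$ takes values in $\hg_0$. Proposition \ref{prop:bott}, applied to the third extension, gives $T^*c=0$.
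\end{example}

Finally, the vanishing of all the classes does not force an extension to split.

\begin{example}[\textbf{A nonsplit extension without characteristic classes}]
Let $X=\K^4$ and $w=e_1\wedge e_2+e_3\wedge e_4$. Consider the two-step nilpotent Lie algebra $\hg=X\oplus(\wedge^2X/\K w)$, with bracket induced by the exterior product, and its abelian quotient $\fg=X/\langle e_3,e_4\rangle$. A splitting would give linearly independent vectors $v_1,v_2\in X$ with $v_1\wedge v_2\in\K w$. This is impossible because $w\wedge w\neq0$.

The element $w$ is a $2$-cycle of $\hg$ that maps to the generator $e_1\wedge e_2$ of $\wedge^2\fg$. Define $R:C(\hg,\K)\to C(\fg,\K)=\wedge\fg^*$ by
$$\langle\gamma\wedge R\alpha,\,e_1\wedge e_2\rangle=\langle\pi^*\gamma\wedge\alpha,\,w\rangle\qquad\text{for all }\gamma\in\wedge\fg^*.$$
Then $R$ is $\wedge\fg^*$-linear and $R\pi^*=\mathrm{id}$. It is a cochain map, because $w$ is a cycle and $\wedge\fg^*$ has zero differential. For any ruth $\V$ of $\fg$ we have $C(\hg,\V)=C(\hg,\K)\otimes\V$, and the action contributes to the differential only through multiplication by elements of $\pi^*(\wedge\fg^*)\otimes\underline{\mathrm{End}}(\V)$. Thus $R\otimes\mathrm{id}$ is a cochain retraction of $\pi^*$, and $\pi^*$ is injective on $H(\fg,\V)$. Since $\pi$ lifts in codimension zero, Proposition \ref{prop:bott} shows that $cw_k=0$ for all $k\geq1$ and all $\V$.
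\end{example}

\end{document}
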